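\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\ad{\operatorname{ad}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\K{\mathfrak{K}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fk{\mathfrak{k}}
\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}
\def\so{\mathfrak{so}}
\def\tG{\mathcal{G}}
\def\tS{\mathcal{S}}
\def\tP{\mathcal{P}}
\def\tE{\mathcal{E}}
\def\tF{\mathcal{F}}
\def\px{\partial_x}
\def\py{\partial_y}
\def\pz{\partial_z}
\newcommand{\case}[1]{\smallbreak\noindent{\bf #1}}

\begin{document}
\title[Homogeneous affine 3-manifolds]{Homogeneous affine 3-manifolds: local classification, affine Killing vector fields and compact models}
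\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally homogeneous affine connection, affine Killing vector field, left-invariant connection, closed 3-manifold.}
\subjclass[2020]{53B05, 53C30, 57M50}

\begin{abstract}
By a theorem of Opozda, a locally homogeneous affine surface is locally either a Lie group with a left-invariant connection or the round sphere. We establish the corresponding classification in dimension three, with arbitrary torsion. Besides the left-invariant connections there are ten explicit families. None can be omitted, and exactly nine are needed in the torsion free setting. We then examine the Lie algebra of affine Killing vector fields and show that Opozda's alternative is restored by compactness: a locally homogeneous torsion free connection on a closed 3-manifold is either locally left-invariant, or it is spherically symmetric and the universal cover is $S^2\times\R$. This fails in the presence of torsion.
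\end{abstract}
\maketitle

\section{Introduction}

\subsection{Homogeneity and Lie groups}
An affine connection is locally homogeneous if its germs at any two points are isomorphic. The simplest examples are the left-invariant connections on Lie groups, which are given by arbitrary constant Christoffel symbols in a left-invariant frame. The basic local problem is to find all the other examples. Opozda \cite{Op04} solved it for surfaces.

\begin{theorem}\label{T1.1}
A locally homogeneous torsion free connection on a surface is locally isomorphic to a left-invariant connection on $\R^2$ (Type~$\mathcal A$), to a left-invariant connection on the $ax+b$ group (Type~$\mathcal B$), or to the Levi-Civita connection of the round sphere.
\end{theorem}

Kowalski, Opozda and Vl\'a\v sek \cite{KOV04} gave a second proof using Lie algebras of vector fields, and Arias-Marco and Kowalski \cite{AMK08} allowed torsion. Theorem~\ref{T1.1} underlies the work of Brozos-V\'azquez, Garc\'ia-R\'io and Gilkey \cite{BGG} on affine Killing vector fields and affine gradient Ricci solitons, which is our starting point. Compact surfaces are treated in \cite{GS14,Op04b}. In this paper we solve the local problem in dimension three, and we determine which of the new torsion free geometries occur on closed manifolds.

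\subsection{Notational conventions}
Throughout, $\M=(M,\nabla)$ is a connected 3-manifold with a locally homogeneous connection on $TM$. Torsion is allowed unless it is excluded explicitly. Let $\nabla^s$ be the torsion free part of $\nabla$, let $R$ be the curvature, let $\rho$ be the Ricci tensor, and let $\rho^s$ be its symmetric part. Let $\K=\K(\M)$ be the Lie algebra of germs of affine Killing vector fields at a point $o$. Angle brackets denote the linear span over $\R$.

For 1-forms we put $\alpha\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$. If $A$ is an endomorphism, for instance the identity $I$, then
$$
\begin{aligned}
(\theta\odot A)(X,Y)&:=\theta(X)AY+\theta(Y)AX,\\
(\theta\wedge A)(X,Y)&:=\theta(X)AY-\theta(Y)AX.
\end{aligned}
$$
The flat connection of a coordinate system $(x,y,z)$ is denoted by $D$. Its Lie derivative is $\mathcal L_XD=D^2X^k\otimes\partial_k$, where $D^2$ is the Hessian.

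\subsection{Locally homogeneous affine 3-manifolds}
We say that $\M$ is of {\it Type~$\tG$} if it is locally isomorphic to a left-invariant connection on a 3-dimensional Lie group. Equivalently, there is a local frame with constant structure functions and constant Christoffel symbols. This is the analogue of Types $\mathcal A$ and $\mathcal B$.

Each of the remaining types is described by a Lie algebra of vector fields $\fg$, a reference connection $\nabla^0$, and a frame $e=(e_1,e_2,e_3)$. The first two types live on $S^2\times\R$. There $g_0$ is the round metric of $S^2$, $(e_1,e_2)$ is a local orthonormal frame of $g_0$, $e_3=\pz$, and $\nabla^\times$ is the product connection. The other types live on open subsets of $\R^3$. We put $W_3:=\langle\pz,x\pz,y\pz\rangle$ and
$$q(t):=t\,dy^2-t^2dx\,dy+\tfrac13t^3dx^2 .$$

\begin{itemize}\itemsep4pt
\item[$\tS_1$:] $\fg=\so(3)\oplus\langle\pz\rangle$, \ $\nabla^0=\nabla^\times$.
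\item[$\tS_2$:] $\fg=\so(3)\ltimes\{\ell\pz:\ell\text{ a linear function on }S^2\subset\R^3\}$,\newline
$\nabla^0=\nabla^\times+z\,g_0\otimes\pz$.
\item[$\tP$:] $\fg=\langle\px+ay\py+2az\pz,\ \pz\rangle+\{\eta(x)\py+\eta'(x)y\pz:\eta''+\eta=0\}$, \ $a\in\R$,\newline
$\nabla^0=D+y\,dx^2\otimes\py+2y\,dx\,dy\otimes\pz$, \ $e=(\px-\frac12y^2\pz,\ e^{ax}\py,\ e^{2ax}\pz)$.
\item[$\tE_1$:] $\fg=\langle\px+ay\py+bz\pz,\ \py,\ \cos x\,\pz,\ \sin x\,\pz\rangle$, \ $a,b\in\R$,\newline
$\nabla^0=D+z\,dx^2\otimes\pz$, \ $e=(\px,\ e^{ax}\py,\ e^{bx}\pz)$.
\item[$\tE_2$:] $\fg=\langle\px,\ \py+z\pz,\ \cos x\,\pz,\ \sin x\,\pz\rangle$,\newline
$\nabla^0=D+z\,dx^2\otimes\pz$, \ $e=(\px,\ \py,\ e^{y}\pz)$.
\item[$\tE_3$:] $\fg=\langle\px+\epsilon(y\py+z\pz),\ \py+\frac12x^2\pz,\ x\pz,\ \pz\rangle$, \ $\epsilon\in\{0,1\}$,\newline
$\nabla^0=D-y\,dx^2\otimes\pz$, \ $e=(\px,\ e^{\epsilon x}\py,\ e^{\epsilon x}\pz)$.
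\item[$\tE_4$:] $\fg=\langle x\px+\py+(2z+\frac12x^2)\pz,\ \px,\ x\pz,\ \pz\rangle$,\newline
$\nabla^0=D-y\,dx^2\otimes\pz$, \ $e=(e^y\px,\ \py,\ e^{2y}\pz)$.
\item[$\tF_1$:] $\fg=\langle\px+x\py+\frac12y^2\pz,\ \py\rangle+W_3$,\newline
$\nabla^0=D-q(x)\otimes\pz$, \ $e=(\px+x\py,\ \py,\ \pz)$.
\item[$\tF_2$:] $\fg=\langle x\px+(x+y)\py+(2z+\frac12y^2)\pz,\ \py\rangle+W_3$ on $\{x>0\}$,\newline
$\nabla^0=D-q(\log x)\otimes\pz$, \ $e=(x\px+x\log x\,\py,\ x\py,\ x^2\pz)$.
\item[$\tF_3$:] $\fg=\langle x\px+2y\py+(3z+xy-\frac13x^3)\pz,\ \px+x\py\rangle+W_3$\newline on $\{w>0\}$ or on $\{w<0\}$, where $w:=y-\frac12x^2$,\newline
$\nabla^0=D-\log|w|\,dx\,dw\otimes\pz$, \ $e=(|w|^{1/2}(\px+x\py),\ w\py,\ |w|^{3/2}\pz)$.
\end{itemize}

Let $(e^1,e^2,e^3)$ be the dual coframe. Set $e^{ij}:=e^i\wedge e^j$ and
$$J:=e^1\otimes e_2-e^2\otimes e_1,\qquad N:=e^1\otimes e_2+e^2\otimes e_3,\qquad N_i:=e^i\otimes e_3.$$

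\medbreak\noindent{\bf Table 1.} {\small Admissible tensors. Here $\theta$ ranges over $\langle e^1,e^2\rangle$, and $\Phi,\Psi$ range over $\langle e^1e^1,e^1e^2,e^2e^2\rangle$.}
\begin{center}\small
\begin{tabular}{|c|c|l|l|}\hline
Type&$\fu$&symmetric&alternating\\ \hline
$\tS_1$&$\langle J\rangle$&$g_0\otimes e_3,\ \ e^3e^3\otimes e_3,$&$e^{12}\otimes e_3,$\\
&&$e^3\odot I,\ \ e^3\odot J$&$e^3\wedge I,\ \ e^3\wedge J$\\ \hline
$\tS_2$&$\langle J,N_1,N_2\rangle$&$g_0\otimes e_3$&$e^{12}\otimes e_3$\\ \hline
$\tP$&$\langle N\rangle$&$e^1e^1\otimes e_3,\ \ e^1\odot I,\ \ e^1\odot N,$&$e^{12}\otimes e_3,\ \ e^1\wedge I,$\\
&&$(e^2e^2-2e^1e^3)\otimes e_3$&$e^{12}\otimes e_1+e^{13}\otimes e_2+e^{23}\otimes e_3$\\ \hline
$\tE_i$&$\langle N_1\rangle$&$\theta\odot I,\ \ \Phi\otimes e_3,\ \ \Psi\otimes e_2$&$\theta\wedge I,\ \ e^{12}\otimes e_3,$\\
&&&$e^{12}\otimes e_2,\ \ e^{13}\otimes e_2$\\ \hline
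$\tF_i$&$\langle N_1,N_2\rangle$&$\theta\odot I,\ \ \Phi\otimes e_3$&$\theta\wedge I,\ \ e^{12}\otimes e_3$\\ \hline
\end{tabular}
\end{center}
\medbreak

\begin{definition}\label{D1.2}
Fix one of these ten types. A tensor $S$ is {\it admissible} if it is a linear combination, with constant coefficients, of the tensors in the corresponding row of Table~1. We say that $\M$ is of this type if $\nabla$ is locally isomorphic to $\nabla^0+S$ for some admissible $S$. This connection is torsion free exactly when $S$ is symmetric.
\end{definition}

\begin{theorem}\label{T1.3}
An affine connection on a connected 3-manifold is locally homogeneous if and only if it is locally isomorphic to a connection of one of the Types
$$\tG,\quad\tS_1,\ \tS_2,\quad\tP,\quad\tE_1,\ \tE_2,\ \tE_3,\ \tE_4,\quad\tF_1,\ \tF_2,\ \tF_3 .$$
A torsion free connection of Type~$\tS_2$ is also of Type~$\tS_1$.
\end{theorem}

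As in Theorem~\ref{T1.1}, the types overlap. However, the list cannot be shortened.

\begin{theorem}\label{T1.4}
Fix a type other than $\tG$, and fix the parameters in $\fg$.
\begin{enumerate}
\item Suppose that the type is not $\tS_2$. For $S$ in a non-empty Zariski open set of symmetric admissible tensors, $\nabla^0+S$ is of no other type. For these connections $\K=\fg$, except in Type~$\tP$, where $\dim\K=5$.
\item A connection of Type~$\tS_2$ with non-zero torsion is of no other type, and it has $\K=\fg$.
\end{enumerate}
\end{theorem}

The next result applies to every torsion free connection that is not of Type~$\tG$, generic or not.

\begin{theorem}\label{T1.5}
Let $\M$ be torsion free and not of Type~$\tG$. Then one of the following possibilities holds:
\begin{enumerate}
\item $\M$ is of Type~$\tS_1$ and $\dim\K\in\{4,5,7\}$.
\item $\K$ is solvable, $\dim\K\in\{4,5\}$, and the isotropy algebra acts on $T_oM$ by nilpotent endomorphisms.
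\end{enumerate}
\end{theorem}

\subsection{Closed manifolds}
The eight solvable families have no counterpart in dimension two. They contribute no new torsion free geometry to closed manifolds.

\begin{theorem}\label{T1.6}
Let $\nabla$ be a locally homogeneous torsion free connection on a closed 3-manifold $M$. Then at least one of the following possibilities holds:
\begin{enumerate}
\item $\nabla$ is locally isomorphic to a left-invariant connection on a Lie group.
\item $\nabla$ is of Type~$\tS_1$, and the universal cover of $M$ is diffeomorphic to $S^2\times\R$.
\end{enumerate}
\end{theorem}

No completeness is assumed. The second possibility is needed, since every model of Type~$\tS_1$ descends to $S^2\times S^1$. The hypothesis on the torsion is also needed (Example~\ref{Ex5.1}). We do not classify the closed manifolds of Type~$\tG$, which include all closed flat affine 3-manifolds. Nor do we determine the moduli space within each type.

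\subsection{Earlier work}
Homogeneous Riemannian 3-manifolds are locally symmetric or locally Lie groups by Sekigawa \cite{Se77}. The Lorentzian problem was treated by Calvaruso \cite{Ca07} and completed by Allout, Belkacem and Zeghib \cite{ABZ}. The latter authors found that the elliptic plane waves are not Lorentzian Lie groups and have no compact models; see also \cite{DZ10}. The algebras of Type~$\tP$ are the isometry algebras of these plane waves. The algebras of Types $\tS_2$, $\tE_i$ and $\tF_i$ preserve no metric.

Mozhey has tabulated invariant connections on 3-dimensional homogeneous spaces with faithful isotropy in a series of papers, among them \cite{Mo16,Mo17}. The objects classified there are pairs of Lie algebras, so one connection appears for each transitive algebra that preserves it. Our problem is to find the families that are needed to exhaust the connections themselves, and we make no use of those tables. Doubrov \cite{Do17} classified the non-solvable transitive algebras of vector fields in dimension three and explained why no comparable list exists for the solvable ones. Assertion~2 of Lemma~\ref{L3.1} is an instance of his description of invariant foliations by curves.

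In Section~\ref{S5} we use two known obstructions to compact models. One is the exactness of an invariant volume form in Lie algebra cohomology, for which we refer to Morita \cite{Mor}. The other is the method of syndetic hulls \cite{FG83,Sa57,Wi02}.

\subsection{Outline of the paper}
In Section~\ref{S2} we show that the connections of Definition~\ref{D1.2} are exactly the $\fg$-invariant ones. Section~\ref{S3} is devoted to affine Killing vector fields. We construct an invariant fibration over a surface, determine the transitive subalgebras of least dimension to prove Theorem~\ref{T1.3}, and then prove Theorem~\ref{T1.5}. Theorem~\ref{T1.4} is established in Section~\ref{S4} and Theorem~\ref{T1.6} in Section~\ref{S5}.

\section{Homogeneous affine 3-manifolds}\label{S2}

\subsection{Transitive algebras}
The following facts are standard; see \cite[Chapter VI]{KN} and \cite{Op98}.

\begin{lemma}\label{L2.1}
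Let $\M$ be locally homogeneous.
\begin{enumerate}
\item $\M$ is real analytic. The germs of Killing fields form a locally constant sheaf, and they span every tangent space.
\item A Killing field is determined by its 1-jet at a point. If it vanishes at $o$, then it is linear in normal coordinates centered at $o$.
\item The germs of affine maps fixing $o$ form the algebraic subgroup of $\operatorname{GL}(T_oM)$ that fixes the torsion, the curvature and all their covariant derivatives. Its Lie algebra is the isotropy algebra of $\K$.
\end{enumerate}
\end{lemma}

The {\it rank} of a space of analytic vector fields is the largest dimension of its span at a point. We call an algebra of vector fields {\it transitive} if its rank is the dimension of the manifold, and {\it minimal} if it is transitive and has no proper transitive subalgebra. All points of $\M$ are equivalent, so we move $o$ into an open orbit whenever convenient. Thus $\M$ is of Type~$\tG$ if and only if $\K$ has a transitive subalgebra of dimension~3.

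On an open orbit of $\fg$, every ideal of $\fg$ has constant rank. The germ of the action is determined by the abstract pair formed by $\fg$ and its isotropy algebra.

\subsection{The invariant connections}
\begin{lemma}\label{L2.2}
For each of the ten types:
\begin{enumerate}
\item Table~1 lists the $(1,2)$-tensors annihilated by $\fu$.
\item The $\fg$-invariant connections are the connections $\nabla^0+S$ with $S$ admissible. In particular, they are locally homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
The listed tensors are annihilated by $\fu$, so it is enough to count dimensions. Let $V=\R^3$. On $S^2V^*\otimes V$ and on $\Lambda^2V^*\otimes V$, respectively, $N_1$ has 8 and 5 Jordan blocks, $N$ has 4 and 3 Jordan blocks, and $J$ has kernels of dimension 4 and 3. This gives the rows $\tE_i$, $\tP$ and $\tS_1$. Applying $N_2$ to the row $\tE_i$ gives the row $\tF_i$, and applying $J$ to that row gives the row $\tS_2$.

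We check that $\fg$ preserves $\nabla^0$. For $\tS_2$ this is the identity $\operatorname{Hess}\ell=-\ell g_0$. For $\tP$, the connection $\nabla^0$ is the Levi-Civita connection of
\begin{equation}\label{E2.1}
g=dy^2-2dx\,dz-y^2dx^2,
\end{equation}
and $\fg$ consists of homotheties of $g$. For $\tE_i$ and $\tF_i$ we have $\nabla^0=D+\Phi_0\otimes\pz$. Each $X\in\fg$ is the sum of an affine vector field in $(x,y)$ and of $(kz+h(x,y))\pz$ with $k\in\R$, and
$$\mathcal L_X\nabla^0=(D^2h+\mathcal L_X\Phi_0-k\Phi_0)\otimes\pz .$$
This vanishes for each generator. The least immediate cases are the first generators of $\tF_i$. There $D^2h=-(\mathcal L_X-k)\Phi_0$ equals $dy^2$ for $i=1,2$ and $2dx\,dw$ for $i=3$.

For $X\in\fg$, the endomorphism $e_i\mapsto[X,e_i]$ belongs to $\fu$ at each point. Since $\dim\fg=3+\dim\fu$, the isotropy algebra is all of $\fu$. Hence the $\fg$-invariant tensors are those that have constant components and are annihilated by $\fu$.
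\end{proof}

\section{Affine Killing vector fields}\label{S3}

\subsection{An invariant fibration}
\begin{lemma}\label{L3.1}
Suppose that $\M$ is not of Type~$\tG$. Let $\fg\subset\K$ be transitive.
\begin{enumerate}
\item $\fg$ has a minimal ideal $\fa$ that is Abelian, and any such ideal has rank~1.
\item Choose coordinates with $\pz\in\fa$. Let $\bar\fg$ be the algebra induced on the $(x,y)$-surface, and let $\fk$ be the kernel of $\fg\to\bar\fg$. Then $\fk$ consists of fields $(kz+h(x,y))\pz$ with $k\in\R$. Those with $k=0$ form an Abelian ideal $W\supset\fa$ with $\dim W\le3$.
\item If $\dim W\ge2$, choose $x$ so that $x\pz\in W$. Then
\begin{equation}\label{E3.1}
\nabla^s=D+\theta\odot I+\Psi\otimes\py+\Phi\otimes\pz
\end{equation}
for tensors $\theta,\Psi,\Phi$ on the surface. If also $y\pz\in W$, then $\Psi=0$.
\item If $\fg$ is not solvable, then $\bar\fg=\so(3)$ acts as on $S^2$, and $\fg$ contains the algebra of Type $\tS_1$ or $\tS_2$ with codimension at most~1.
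\end{enumerate}
\end{lemma}

\begin{proof}
\case{Step 1: $\K$ does not contain $\mathfrak{sl}(2,\R)$.}
Suppose that $\mathfrak s=\langle E,H,F\rangle\subset\K$, where $[E,H]=E$, $[E,F]=2H$ and $[H,F]=F$. If $H\wedge E\equiv0$, then near a generic point $H=uE$ with $Eu=1$. The relation $F=[H,F]=(2u^2-Fu)E$ gives $F=u^2E$. Then $(u-u(o))^2E$ is a non-zero Killing field with vanishing 1-jet, which is impossible.

Thus $H\wedge E\not\equiv0$. As $\M$ is not of Type~$\tG$, $\mathfrak s$ has rank 2. Hence $\{X\in\K:X\wedge H\wedge E\equiv0\}$ is a proper $\mathfrak s$-submodule of $\K$. A complementary submodule contains a common eigenvector $X$ of $H$ and $E$. Then $\langle H,E,X\rangle$ is a transitive subalgebra, which is a contradiction.

\case{Step 2: the proof of Assertion 1.}
By Step~1 the Levi factors of $\fg$ and of its quotients are compact. We make two observations about a transitive algebra with compact Levi factor in dimension $m\le3$.
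\begin{enumerate}
\item[(a)] If it is semisimple, then it preserves a Riemannian metric and has dimension at most $\frac12m(m+1)$. So either $m=2$ and it is $\so(3)$ on $S^2$, or $m=3$ and it is 3-dimensional or is $\so(4)$ on $S^3$. If $m=3$, it therefore contains a transitive subalgebra of dimension~3.
\item[(b)] If it has an Abelian ideal of rank $r\in\{1,2\}$ with $m-r\le1$, then it is solvable. Indeed, the Levi factor acts trivially on the space of orbits of the ideal. On each orbit it acts by affine vector fields of $\R^r$, and hence trivially.
\end{enumerate}
By (a), $\fg$ is not semisimple, so $\fa$ exists. An Abelian algebra of rank 3 contains a transitive subalgebra of dimension 3. If $\fa$ has rank 2, then $\fg$ is solvable by (b), so $\dim\fa=2$ and some $\fa+\langle X\rangle$ is transitive. Both are excluded.

\case{Step 3: the proof of Assertions 2 and 3.}
The elements of $\fa$ have the form $\phi(x,y)\pz$. If $\psi\pz\in\fk$, then $[\phi\pz,\psi\pz]=\phi\psi_z\pz\in\fa$. So all powers of $\psi_z$ lie in a finite dimensional space, and $\psi_z$ is constant. The space $W$ is the centralizer of $\fa$ in $\fk$, so it is an ideal. Since $h$ is determined by its 1-jet, $\dim W\le3$, and the coefficients of a basis of $W$ can be taken to be $1$, or $1,x$, or $1,x,y$.

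The fields $\pz$, $x\pz$ and $y\pz$ preserve $D$. Thus $\nabla^s-D$ is independent of $z$ and is annihilated by $dx\otimes\pz$, and also by $dy\otimes\pz$ if $y\pz\in W$. Assertion~3 follows from Table~1.

\case{Step 4: the proof of Assertion 4.}
Since $\fk$ is solvable, $\bar\fg$ is not. By (a) and (b), $\bar\fg$ is $\so(3)$ on $S^2$. A Levi factor $\mathfrak l$ of $\fg$ has dimension 3 and hence rank 2. Its orbits are transverse to $\pz$, so we may change $z$ to make $\mathfrak l$ act only on the first factor of $S^2\times\R$.

An irreducible $\mathfrak l$-submodule of $W$ has dimension 1 or 3. Evaluation at a point is an $\so(2)$-invariant functional on it, and such a functional is unique up to scale. So the submodule is $\langle\kappa(z)\pz\rangle$ or $\{\kappa(z)\ell\pz\}$. We reparametrize $z$ to make $\kappa=1$ for one such submodule. As $W$ is Abelian, $\kappa$ is then constant for all of them. Since $\dim W\le3$, there is only one. Thus $\mathfrak l\ltimes W$ is the algebra of Type $\tS_1$ or $\tS_2$.
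\end{proof}

\subsection{Abelian ideals}
We shall use the following normalization twice. Let $\langle T\rangle+\fb$ be transitive, where $\fb$ is an Abelian ideal whose orbits are hypersurfaces. Each orbit has a flat affine structure in which $\fb$ acts by translations, and the flow of $T$ respects these structures. We transport affine coordinates $v$ from one orbit by this flow. This gives coordinates $(x,v)$ in which
\begin{equation}\label{E3.2}
T=\px\quad\text{and}\quad\fb\text{ consists of fields }\xi(x)\cdot\partial_v .
\end{equation}

\begin{lemma}\label{L3.2}
A minimal solvable algebra on a surface either has dimension 2 or has the form $\langle\px\rangle\ltimes\{\eta(x)\py:\eta''+A\eta'+B\eta=0\}$ with $A^2<4B$.
\end{lemma}

\begin{proof}
A minimal ideal $\fb$ is proper, Abelian, and of dimension at most 2. By minimality it has rank 1, and the algebra is $\langle T\rangle+\fb$. If $\dim\fb=2$, then $\ad T$ has no real eigenvalue on $\fb$. Now apply \eqref{E3.2}.
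\end{proof}

\begin{lemma}\label{L3.3}
Suppose that $\K$ has a transitive subalgebra with an Abelian ideal $\fb$ of dimension 4 and rank 2. Then $\K$ has a transitive subalgebra of dimension at most 4. If $\nabla$ is torsion free, then $\M$ is of Type~$\tG$.
\end{lemma}

\begin{proof}
Use \eqref{E3.2} with $v=(y,z)$. By Lemma~\ref{L2.1}, $\xi\mapsto(\xi(0),\xi'(0))$ is bijective. As $\fb$ is invariant under $\px$, it is the solution space of $\xi''+A\xi'+B\xi=0$ for constant $2\times2$ matrices $A$ and $B$.

The connection $D+\frac12dx\odot A+dx^2\otimes Bv$, where $A\px=0$, is invariant under $\px$ and $\fb$. Its difference with $\nabla$ is annihilated by $dx\otimes\py$ and by $dx\otimes\pz$, and has constant components. We intersect the row $\tE_i$ of Table~1 with its image under the interchange of the indices 2 and 3. This gives
$$\nabla=D+\tfrac12dx\odot A+dx^2\otimes(Bv+v_0)+c\,dx\odot I+dx\wedge C$$
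for a constant vector $v_0$ and a constant $2\times2$ matrix $C$. Replacing $v$ by $v+\xi_0(x)$, where $\xi_0''+A\xi_0'+B\xi_0=v_0$, removes $v_0$ and leaves the other terms unchanged. In the new coordinates $\px$ and $\Delta:=v\cdot\partial_v$ are commuting Killing fields that normalize $\fb$. If $\fa\subset\fb$ is a minimal $\px$-invariant subspace, then $\langle\px,\Delta\rangle+\fa$ is transitive and has dimension at most 4.

Now let $C=0$. We are done if some such $\fa$ has dimension 1. We are also done if some $\fa$ has rank 2, since $\langle\px\rangle+\fa$ is then transitive. Otherwise, in every exponential solution $e^{\mu x}u$ the number $\mu$ is not real and the vector $u$ can be taken real. The equation $(\mu^2+\mu A+B)u=0$ then gives
$$Au=-2\Re(\mu)u,\qquad Bu=|\mu|^2u.$$
Hence $A$ and $B$ are simultaneously triangular, with diagonal entries $a_i$ and $b_i$. If $(a_1,b_1)\ne(a_2,b_2)$, then the roots of the two polynomials $\mu^2+a_i\mu+b_i$ yield independent common eigenvectors, so $A$ and $B$ are simultaneously diagonal. If $(a_1,b_1)=(a_2,b_2)$, then $A$ and $B$ are combinations of the identity and one nilpotent matrix. In either case they commute with a non-scalar matrix $Q$. The Killing fields $\px$, $\Delta$ and $(Qv)\cdot\partial_v$ commute and have rank 3.
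\end{proof}

\begin{lemma}\label{L3.4}
In the setting of Lemma~\ref{L3.1}, suppose that $\dim W=3$ and that $W$ lies in a nilpotent ideal $\fb$ of $\fg$ of dimension 5 and rank 2. Then $\fg$ has an Abelian ideal of dimension 4 and rank 2.
\end{lemma}

\begin{proof}
Choose a basis of $W$ in which $\fb$ acts by strictly triangular matrices. Near a generic point we may take this basis to be $\pz$, $x\pz$, $y\pz$. Then $\fb$ commutes with $\pz$, and $\fb\cap\fk=W$. The image of $\fb$ on the surface is a plane of rank 1 in $\langle\px,\py,x\py\rangle$, so it is $\langle\py,x\py\rangle$. After adding a function of $(x,y)$ to $z$, we have
$$\fb=\langle P,Q\rangle+W,\qquad P=\py,\qquad Q=x\py+h(x,y)\pz .$$
In \eqref{E3.1} we have $\Psi=0$, and $\theta$ and $\Phi$ are independent of $y$. Therefore
$$0=dz\bigl((\mathcal L_Q\nabla^s)(\py,\py)\bigr)=h_{yy}.$$
Since $[P,Q]=h_y\pz\in W$, we have $h_y=\alpha+\beta x$ for constants $\alpha$ and $\beta$. Consequently
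$$\langle P+\beta y\pz,\ Q-\alpha y\pz,\ \pz,\ x\pz\rangle$$
is an Abelian hyperplane of rank 2 in $\fb$. An algebra with two Abelian hyperplanes has a derived algebra of dimension at most 1, whereas $[\fb,\fb]$ contains $\pz$ and $x\pz$. So this hyperplane is unique, and hence it is an ideal of $\fg$.
\end{proof}

\subsection{The proof of Theorem~\ref{T1.3}}\label{S3.3}
The listed connections are locally homogeneous by Lemma~\ref{L2.2}. A torsion free connection of Type~$\tS_2$ has the form $\nabla^\times+(z+c)g_0\otimes\pz$. The field $(z+c)\pz$ is Killing and commutes with $\so(3)$, so this connection is of Type~$\tS_1$.

Now suppose that $\M$ is not of Type~$\tG$. Let $\fg\subset\K$ be a transitive subalgebra of least dimension, so that $\dim\fg\ge4$. By Lemma~\ref{L2.2}, it suffices to identify $\fg$, with its isotropy algebra, with one of the ten models. If $\fg$ is not solvable, this is Assertion~4 of Lemma~\ref{L3.1}. We assume that $\fg$ is solvable, and we take $\fa$ in Lemma~\ref{L3.1} of the largest possible dimension. The choice of $\fg$ has the following consequence.
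\begin{itemize}
\item[$(*)$] A subalgebra of $\fg$ that meets $W$ non-trivially and is transitive on the surface equals $\fg$.
\end{itemize}
Thus $\bar\fg$ is minimal and Lemma~\ref{L3.2} applies. Moreover $\fk=W$, since otherwise the kernel of $X\mapsto\operatorname{Tr}(\ad X|_W)$ would contradict $(*)$. For $u\in W$ we write $Xu:=[X,u]$.

\case{Case 1. Suppose $\dim\bar\fg=3$.}
Write $\bar\fg=\langle\bar T\rangle\ltimes\bar\fb$ as in Lemma~\ref{L3.2}, and let $T$ be a lift of $\bar T$. The preimage $\fb=[\fg,\fg]+W$ of $\bar\fb$ is a nilpotent ideal of rank 2. By Lemma~\ref{L3.3}, $\fg$ has no Abelian ideal of dimension 4 and rank 2. Hence $\dim W\le2$ by Lemma~\ref{L3.4}.

The plane $\bar\fb$ acts on $W$ by nilpotent endomorphisms, so this action has a non-zero kernel. The kernel is an ideal of $\bar\fg$, so it is all of $\bar\fb$. Thus $W$ is central in $\fb$. If $\fb$ were Abelian, we would have $\dim W=1$. The plane in $\fb$ on which $\ad T$ has non-real eigenvalues would then be a minimal ideal, contrary to the choice of $\fa$.

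Hence $[\fb,\fb]$ is a line $\langle Z\rangle\subset W$, and the eigenvalues of $T$ on $W$ are real. So $W$ has a $T$-invariant complement $\fc$ in $\fb$, and $\fg=\langle T\rangle+\fc+\langle Z\rangle$ by $(*)$. We scale $T$ so that its eigenvalues on $\fc$ are $-a\pm\sqrt{-1}$. This determines $\fg$. The isotropy algebra is a non-central line in the Heisenberg algebra $\fb$, and inner automorphisms of $\fg$ act transitively on such lines. We obtain Type~$\tP$.

\smallbreak
In the remaining cases $\dim\bar\fg=2$. Then $\dim W\in\{2,3\}$, and the isotropy algebra is the kernel of the functional $\lambda\in W^*$ given by evaluation at $o$. This functional does not vanish on any non-zero ideal in $W$.

\case{Case 2. Suppose that $W$ has a complementary subalgebra.}
By $(*)$, $W$ is irreducible. So $W=\mathbb C$, and $\bar\fg$ acts through a non-real character $\chi$. All real lines in $W$ are equivalent under automorphisms. Choose a basis $T,Y$ of $\bar\fg$ with $\Im\chi(T)=1$ and $\Im\chi(Y)=0$. Since $\chi$ vanishes on brackets, $[T,Y]\in\langle Y\rangle$. If $\chi(Y)=0$, we obtain Type~$\tE_1$. Otherwise $\bar\fg$ is Abelian. We may then arrange that $\chi(T)=\sqrt{-1}$ and $\chi(Y)=-1$, and we obtain Type~$\tE_2$.

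\smallbreak
Suppose finally that there is no such complement. Lift a basis of $\bar\fg$ so that
\begin{equation}\label{E3.3}
[T,Y]=\epsilon Y+p,\qquad\epsilon\in\{0,1\},\quad p\in W .
\end{equation}
For every choice of the lifts $p\neq0$, and by $(*)$ $p$ generates the module $W$. Replacing the lifts by $T+u$ and $Y+v$ adds $(T-\epsilon)v-Yu$ to $p$.

\case{Case 3. Suppose $\epsilon=0$.}
We can remove the components of $p$ in the generalized weight spaces of non-zero weight. Hence $T$ and $Y$ act nilpotently on $W$. Their common kernel is central in $\fg$, and $\lambda$ is injective on it, so it is a line.

If $\dim W=2$, a change of basis gives $W=\langle p,Tp\rangle$ and $YW=0$. As $\lambda(Tp)\ne0$, we use $\exp(t\ad T)$ to make $\lambda(p)=0$. This is Type~$\tE_3$ with $\epsilon=0$.

Let $\dim W=3$. The plane $TW+YW$ is not annihilated by both $T$ and $Y$, so after a change of basis $T^2p\ne0$. Then $Y=\alpha T+\beta T^2$ on $W$. The ratios of elements of $W$ provide coordinates on the surface, so $\bar\fg$ acts faithfully on $W$. Thus $\beta\ne0$, and we may assume $Y=T^2$ on $W$. As $\lambda(T^2p)\ne0$, we use $\exp(t\ad T)$ and then $\exp(t\ad Y)$ to make $\lambda(Tp)=\lambda(p)=0$. This is Type~$\tF_1$.

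\case{Case 4. Suppose $\epsilon=1$.}
Take $Y$ in the generalized eigenspace of $\ad T$ for the eigenvalue 1. Let $W^{(k)}$ be the generalized eigenspace of $T$ in $W$ for the eigenvalue $k$. Then $p\in W^{(1)}$. Since $p$ generates $W$,
$$W=W^{(1)}\oplus W^{(2)}\oplus W^{(3)},\qquad W^{(1)}=\R[T]p,\qquad W^{(k+1)}=YW^{(k)}.$$
The dimensions $(3,0,0)$ are excluded, because $Y$ would act trivially on a 3-dimensional $W$. Four possibilities remain, and in each of them the brackets are determined.
\begin{itemize}
\item $(2,0,0)$: $W=\langle p,(T-1)p\rangle$. Using $\exp(t\ad T)$ we make $\lambda(p)=0$. This is Type~$\tE_3$ with $\epsilon=1$.
\item $(1,1,0)$: $W=\langle p,Yp\rangle$. Using $\exp(t\ad Y)$ we make $\lambda(p)=0$. This is Type~$\tE_4$.
\item $(2,1,0)$: $W=\langle p,p',Yp\rangle$, where $p'=(T-1)p$ and $Yp'=(T-2)Yp=0$. Both $p'$ and $Yp$ span ideals. Using $\exp(t\ad T)$ and the automorphism that changes the signs of $Y$, $p$ and $p'$, we make $\lambda(p')=\lambda(Yp)$. Using $\exp(t\ad Y)$ we then make $\lambda(p)=0$. This is Type~$\tF_2$.
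\item $(1,1,1)$: $W=\langle p,Yp,Y^2p\rangle$. We scale $\lambda$ and use $\exp(t\ad Y)$ to make $\lambda(Y^2p)=1$ and $\lambda(Yp)=0$. If $\lambda(p)=0$, then $p$ and $[\fg,p]$ vanish at $o$, so $p$ has vanishing 1-jet. Hence $\lambda(p)\neq0$, and using $\exp(t\ad T)$ we make $\lambda(p)=\pm\lambda(Y^2p)$. This is Type~$\tF_3$ on $\{\pm w>0\}$.
\end{itemize}
The models realize the pairs found in Cases 3 and 4: up to sign, $T$ and $Y$ are their first two generators. This completes the proof.\qed

\subsection{The proof of Theorem~\ref{T1.5}}
If $\K$ is not solvable, apply Assertion~4 of Lemma~\ref{L3.1} to $\fg=\K$. In Type~$\tS_2$ there is the additional Killing field $(z+c)\pz$. So the first possibility holds.

Let $\K$ be solvable, let $\fn\supset[\K,\K]$ be its nilradical, let $V=T_oM$, and let $\fh\subset\mathfrak{gl}(V)$ be its isotropy algebra. The map $X\mapsto(X(o),\nabla X(o))$ embeds $\K$ in $V\oplus\mathfrak{gl}(V)$ as an $\fh$-module. The nilradical is the set of $\ad$-nilpotent elements. Hence an element of $\fh$ lies in $\fn$ exactly when it is nilpotent on $V$.

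\case{Step 1: $\fh\subset\fn$.}
Suppose not. As $\fh$ is algebraic, it contains a semisimple $\delta\ne0$ whose eigenvalues are all real or all imaginary. Then $\ad\delta$ is semisimple on $\K$, and $\fn(o)\supset\delta V$. We show in each of the following cases that $\M$ is of Type~$\tG$, which is a contradiction.

\case{Case 1. Suppose $\dim\delta V\ge2$ and $\fn$ is transitive.}
Non-zero central elements of $\fn$ do not vanish at $o$. Two independent ones would lie in a transitive Abelian subalgebra, so we may assume that the center is a line $\langle Z\rangle$. Let $\langle X,Y\rangle$ be a $\delta$-invariant complement to $\langle Z\rangle+(\fn\cap\fh)$ in $\fn$.

If $\delta$ has real eigenvalues, take $X$ and $Y$ to be eigenvectors with $[\delta,X]\ne0$. Then $\langle\delta,Y,Z\rangle$ is a subalgebra. It is transitive because
$$\mathcal L_X(\delta\wedge Y\wedge Z)(o)=([X,\delta]\wedge Y\wedge Z)(o)\ne0.$$
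If $\delta$ has imaginary eigenvalues, then it commutes with $Z$ and with $[X,Y]$. So $[X,Y]-cZ\in\fn\cap\fh$ for some $c$. This is a nilpotent endomorphism commuting with $\delta$, and $\delta$ has three distinct eigenvalues, so it is zero. Thus $\langle X,Y,Z\rangle$ is a transitive subalgebra.

\case{Case 2. Suppose $\dim\delta V\ge2$ and $\fn$ is not transitive.}
Then $\fn(o)=\delta V$ is a plane. Choose $T\in\K$ commuting with $\delta$ and transverse to this plane. On the 1-dimensional space of $\fn$-orbits, $\delta$ has a zero and commutes with $T$. So $\delta$ is tangent to the $\fn$-orbits.

Let $0\ne Y\in\fn$. We claim that $Y\wedge\delta\not\equiv0$. Suppose otherwise, and use normal coordinates. Then $Y(o)\wedge\delta v=0$ for all $v\in V$, so $Y(o)=0$ and $Y$ is linear and nilpotent. The identity $Yv\wedge\delta v=0$, with $\delta$ of rank 2, forces $Y$ to be a multiple of $\delta$. This is absurd.

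A common eigenvector $Y\in\fn$ of $T$ and $\delta$ therefore gives the transitive subalgebra $\langle T,\delta,Y\rangle$. Assume there is none. Then $\fn$ has even dimension and no characteristic line. Since $\dim(\fn\cap\fh)\le3$, we have $\dim\fn\in\{2,4\}$. A non-Abelian nilpotent algebra of dimension 4 has a characteristic line, so $\fn$ is Abelian. If $\dim\fn=2$, then $\langle T\rangle+\fn$ is transitive. If $\dim\fn=4$, then Lemma~\ref{L3.3} applies.

\case{Case 3. Suppose $\dim\delta V=1$.}
We may assume $\delta=z\pz$ in normal coordinates. Each element of the centralizer of $\delta$ is the sum of a vector field in $(x,y)$ and of $\psi(x,y)z\pz$. The centralizer acts transitively on the surface $\{z=0\}$, and the kernel of this action is $\langle\delta\rangle$ by Lemma~\ref{L2.1}. Let $\mathfrak e$ be a minimal transitive subalgebra of the image. If $\dim\mathfrak e=2$, its preimage is transitive and has dimension 3.

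Otherwise $\mathfrak e$ is as in Lemma~\ref{L3.2}. Since $\delta\notin[\K,\K]$, it lifts isomorphically to the centralizer. We may assume that the lift has rank 2. After multiplying $z$ by a function of $(x,y)$, its orbits are the level sets of $z$. Since $\nabla$ is $\delta$-invariant and smooth along $\{z=0\}$,
$$\nabla=\bar\nabla+(2\alpha\,dz+z\beta)\otimes\pz ,$$
where $\bar\nabla$, $\alpha$ and $\beta$ are an $\mathfrak e$-invariant connection, 1-form and symmetric 2-tensor on the surface. The isotropy algebra of $\mathfrak e$ is $\langle dx\otimes\py\rangle$. As in Lemma~\ref{L2.2}, it follows that $\alpha\in\langle dx\rangle$, that $\beta\in\langle dx^2\rangle$, and that on the surface
$$\bar\nabla=D+\bigl(A\,dx\,dy+(By+c_1)dx^2\bigr)\otimes\py+c_2\,dx\odot I .$$
Here $B\ne0$. Thus $\px$, $(By+c_1)\py$ and $z\pz$ are commuting Killing fields of rank~3. This completes Step~1.

\case{Step 2: $\dim\fh\le2$.}
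Otherwise $\fh$ is the full algebra of strictly triangular matrices. Apply Lemma~\ref{L3.1} to $\fg=\K$. By Step~1, $\fk=W$, and the isotropy algebra of $\bar\K$ acts nilpotently on the tangent plane.

A minimal ideal of $\bar\K$ cannot have rank 2, since it would then be an irreducible module for this isotropy algebra. So it has rank 1. The solvable algebra $\bar\K$ acts on its space of orbits by affine vector fields with nilpotent isotropy, that is, by translations. By the argument of Step~3 of Lemma~\ref{L3.1}, the kernel $\bar\fb$ of this action consists of fields $(cy+\eta(x))\py$ in suitable coordinates. Again $c=0$, so $\bar\fb$ is Abelian.

The preimage $\fb$ of $\bar\fb$ is an ideal of dimension 5 and rank 2 that contains $\fh$, and $[\fb,\fb]\subset W$. As $\fh V$ is a plane, $\fb=\fh+[\fh,\K]\subset\fn$. Since $0\ne[\fh,\fh]\subset W\cap\fh$, we have $\dim W\ge2$. By \eqref{E3.1}, $\nabla$ projects to a $\bar\K$-invariant connection on the surface. So $\eta$ is determined by its 1-jet, $\dim\bar\fb\le2$, and $\dim W=3$. Lemmas \ref{L3.4} and \ref{L3.3} now show that $\M$ is of Type~$\tG$, which is a contradiction. Thus $4\le\dim\K\le5$.\qed

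\section{The generic connection of each type}\label{S4}

In this section we prove Theorem~\ref{T1.4}. We begin with two lemmas.

\begin{lemma}\label{L4.1}
The algebras $\fg$ of the ten types are minimal. Algebras of different types are not isomorphic.
\end{lemma}

\begin{proof}
Each $\fg$ is an extension of a minimal algebra $\bar\fg$ on a surface by the ideal $W$ of fields tangent to $\pz$. A transitive subalgebra $\mathfrak s$ therefore maps onto $\bar\fg$.

In Types $\tS_i$, $\tE_1$ and $\tE_2$, the module $W$ is irreducible and every subalgebra complementary to $W$ has rank 2; for $\tS_i$ we use the conjugacy of Levi factors. So $\mathfrak s=\fg$. In Type~$\tP$, $\mathfrak s$ contains lifts of $\cos x\,\py$ and $\sin x\,\py$, and their bracket spans $W$. In the other types $\mathfrak s$ contains an element $p+(T-\epsilon)v-Yu$, in the notation of \eqref{E3.3}. This element generates $W$, because $(T-\epsilon)W+YW$ is the only maximal submodule and does not contain $p$.

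Only the algebras $\tS_1$ and $\tS_2$ are non-solvable, and their dimensions differ. Among the others, non-real eigenvalues occur exactly for $\tP$, $\tE_1$ and $\tE_2$. The isomorphism class of the nilradical distinguishes these three types from one another, and it also distinguishes the remaining five.
\end{proof}

\begin{lemma}\label{L4.2}
Let $\nabla$ be torsion free and of the form \eqref{E3.1}, and let $\bar\nabla$ be its projection to the surface. Suppose that $\rho^s$ is the pull-back of a non-degenerate metric $\gamma$ on the surface with $\bar\nabla\gamma\ne0$. Then $\K$ projects to an algebra of dimension 2. The kernel consists of the fields $\phi\pz$ with
\begin{equation}\label{E4.1}
D^2\phi=\phi_y\Psi+\phi_z\Phi .
\end{equation}
For these fields $\phi_z$ is constant.
\end{lemma}

\begin{proof}
Killing fields preserve $\ker\rho^s=\langle\pz\rangle$. So they project, and their projections preserve $\gamma$ and $\bar\nabla\gamma$. A non-zero element of $\so(\gamma)$ has eigenvalues $\pm\mu\ne0$, so it annihilates no non-zero 3-tensor. Thus the projected algebra has trivial isotropy. Equation \eqref{E4.1} is the equation $\mathcal L_{\phi\pz}\nabla=0$. Inserting $\pz$ into it gives $d\phi_z=0$.
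\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
By Lemma~\ref{L4.1}, a connection with $\K=\fg$ is of no other type. The covariant derivatives of the curvature at $o$ are polynomial in $S$. By Lemma~\ref{L2.1}, an upper bound on $\dim\K$ is therefore a Zariski open condition. So for Assertion~1 it suffices to establish the required bound for one $S$.

\case{Case 1. Types $\tS_i$.}
In Type~$\tS_1$ take $S=dz\odot I$. Then $\rho=g_0+2dz^2$, and the Killing algebra of this metric is $\fg$.

In Type~$\tS_2$ the Ricci tensor of $\nabla^s$ is $2g_0$, so $\K$ projects onto $\so(3)$. If the torsion $c\,e^{12}\otimes\pz$ is non-zero, then a Killing field $\phi\pz$ satisfies $\phi_z=0$. Such fields form a space of dimension at most 3. So $\K=\fg$, which proves Assertion~2.

\case{Case 2. Types $\tE_i$.}
Let $S=e^2\odot I+2e^1e^2\otimes e_2+e^2e^2\otimes e_3$. We first study the connection with these constant Christoffel symbols in a coordinate frame,
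$$\nabla^\infty=D+dy\odot I+2dx\,dy\otimes\py+dy^2\otimes\pz .$$
Its Ricci tensor is $-dx^2+4dx\,dy+2dy^2$. The Levi-Civita connection of this metric on the surface is $D$, so Lemma~\ref{L4.2} applies. Equation \eqref{E4.1} gives $\phi_{xx}=0$, $\phi_{xy}=\phi_y$ and $\phi_{yy}=\phi_z$. Hence $\phi_y=\phi_{xxy}=0$ and $\phi\in\langle1,x\rangle$. The isotropy algebra of $\nabla^\infty$ therefore has dimension 1.

Now let $\nabla=\nabla^0+tS$. As $t\to\infty$, the components of $t^{-k-2}\nabla^kR$ at $o$ in the frame $e$ converge to those of the $k$-th covariant derivative of the curvature of $\nabla^\infty$. Finitely many of the limit tensors have a common annihilator of dimension 1. By Lemma~\ref{L2.1}, $\dim\K\le4$ for large $t$.

\case{Case 3. Types $\tF_i$.}
Take $S=t\,e^2\odot I$. As $\nabla^0$ is Ricci flat,
$$\rho^s=2t^2e^2e^2-2t(De^2)^s.$$
The integral curves of $e_1$ are not straight lines, so $(De^2)(e_1,e_1)\ne0$. Hence $\rho^s$ is a non-degenerate metric on the surface for large $t$. Its area form is a constant multiple of $e^{12}$, which is $\bar\nabla$-parallel for at most one value of $t$. So Lemma~\ref{L4.2} applies for large $t$.

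The solutions of \eqref{E4.1} with $\phi_z=0$ give $W_3$. Suppose that $X=\phi\pz$ is Killing and $\phi_z\ne0$. Then $\ad X$ maps $\fg$ into $W_3$ and is invertible on $W_3$. Its kernel in $\fg$, together with $\pz$, spans a transitive subalgebra of dimension 3. This contradicts Lemma~\ref{L4.1}. So $\K=\fg$.

\case{Case 4. Type $\tP$.}
Take $S=e^1\odot N$ and put $c(x):=e^{ax}$. Then
\begin{equation}\label{E4.2}
\nabla=D+(y+2c)\,dx^2\otimes\py+2(y+c)\,dx\,dy\otimes\pz .
\end{equation}
Set $\sigma:=dy\wedge dx$ and $A:=dx\otimes(\py-c'\pz)+dy\otimes\pz$. We compute
$$R=\sigma\otimes A,\qquad\rho=dx^2,\qquad\nabla R=-(1+a^2)c\,dx\otimes\sigma\otimes A^2 .$$
An element $u$ of the isotropy algebra annihilates $dx$, and it satisfies $u\cdot\sigma=-s\sigma$ and $[u,A]=sA$ for some $s$. Then $0=u\cdot\nabla R=s\nabla R$, so $s=0$ and $u\in\langle A,A^2\rangle$. Thus $\dim\K\le5$.

Now let $S$ be any symmetric admissible tensor. Let $k$ be its coefficient of $(e^2e^2-2e^1e^3)\otimes e_3=g\otimes\pz$, with $g$ as in \eqref{E2.1}. Then
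$$\mathcal L_{\zeta(x)\pz}\nabla=(\zeta''-2k\zeta')\,dx^2\otimes\pz.$$
So generically $\K=\fg+\{\zeta\pz:\zeta''=2k\zeta'\}$, which has dimension 5. A transitive subalgebra of $\K$ maps onto the minimal algebra $\bar\fg$. It therefore contains a lift $T$ of $\px+ay\py$, the plane on which $\ad T$ has non-real eigenvalues, and the bracket $\pz$ of that plane. These span a transitive algebra isomorphic to $\fg$. By Lemma~\ref{L4.1}, $\nabla$ is of no other type.
\end{proof}

\begin{remark}
The homogeneous affine gradient Ricci solitons on surfaces, classified in \cite{BGG}, are all locally Lie groups. This is no longer so in dimension three. For the connection \eqref{E4.2}, $dx$ is parallel, so $f=-\frac12x^2$ satisfies $\nabla df+\rho^s=0$. This soliton is homogeneous and not of Type~$\tG$. It is also geodesically complete, since the geodesic equations for $x$, $y$ and $z$ are linear when solved in that order.
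\end{remark}

\section{Closed homogeneous affine 3-manifolds}\label{S5}

\subsection{The proof of Theorem~\ref{T1.6}}
Let $M$ be closed, and let $\nabla$ be torsion free and not of Type~$\tG$. We examine the two possibilities of Theorem~\ref{T1.5}.

Suppose first that $\M$ is of Type~$\tS_1$. By Lemma~\ref{L3.1}, the radical of $\K$ defines a foliation of $M$ by curves. Its local leaf spaces carry a unique invariant metric of curvature 1. Choose a Riemannian metric on $M$ for which the local projections are Riemannian submersions. On the universal cover they combine to a Riemannian submersion $\tilde M\to S^2$. Since $\tilde M$ is complete, this is a fibre bundle \cite{He60}, and its fibre is connected.

Killing fields extend to $\tilde M$, and the orbits of a Levi factor are surfaces transverse to the fibres. If the fibre were a circle, these orbits would trivialize the bundle, and $\tilde M$ would not be simply connected. So the fibre is a line, and $\tilde M$ is diffeomorphic to $S^2\times\R$.

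It remains to exclude the second possibility. Assume that $\K$ is solvable, that $\dim\K\le5$, and that the isotropy algebra $\fh$ lies in the nilradical $\fn$. Let $G$ be the simply connected group of $\K$ and let $H$ be the connected subgroup of $\fh$. Then $H$ is closed, both $H$ and $G/H$ are contractible, and $\M$ is locally isomorphic to $G/H$ with an invariant connection. The algebraic group of Lemma~\ref{L2.1} has finitely many components. After passing to a finite cover, we may therefore assume that $M$ has an atlas with values in $G/H$ and transition maps in $G$.

The bundle $G\to G/H$ and its Maurer--Cartan form pull back to $M$. Since $H$ is contractible, the resulting bundle has a section. We obtain a $\K$-valued 1-form $\omega$ on $M$ that satisfies $d\omega+\frac12[\omega,\omega]=0$ and induces isomorphisms $T_pM\to\K/\fh$.

\case{Case 1. Suppose that some $\ad T$ has a non-real eigenvalue.}
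Let $\nu\in\Lambda^3\K^*$ be the pull-back of a volume element of $\K/\fh$. It is closed in the Chevalley--Eilenberg complex, because $\fh$ acts on $\K/\fh$ with trace zero. The chain map $\Lambda^*\K^*\to\Omega^*(M)$ defined by $\omega$ sends $\nu$ to a volume form. By Stokes' theorem, $\nu$ is not exact. We obtain a contradiction by showing that it is.

Write $\K=\mathfrak r\oplus\fc$, where $\mathfrak r$ and $\fc$ are the sums of the generalized eigenspaces of $\ad T$ for the real and the non-real eigenvalues. They are the kernel and the image of a derivation $\Theta$, the imaginary part of the semisimple part of $\ad T$. Hence $\mathfrak r$ is a subalgebra and $[\mathfrak r,\fc]\subset\fc$. We also have $\fc\subset\fn$ and $T\notin\fn$.

If $\dim\fc=4$, then $\fn=\fc$ has no characteristic line and so is Abelian. It is a hyperplane containing $\fh$, so it has rank 2. This is excluded by Lemma~\ref{L3.3}. Thus $\fc=\langle P,Q\rangle$ is a plane, and $Z:=[P,Q]\in\mathfrak r\cap\fn$. Let $P^*$ and $Q^*$ be the dual forms that vanish on $\mathfrak r$.

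The complex $\Lambda^*\K^*$ is the direct sum of the subcomplexes $\ker\Theta$ and $\operatorname{im}\Theta$. On the second one $T$ acts invertibly, so it is acyclic by Cartan's formula. Therefore $\nu$ is cohomologous to its component $\nu_0$ in $\ker\Theta$. Since $\dim\mathfrak r\le3$ and $\M$ is not of Type~$\tG$, $\nu$ vanishes on $\mathfrak r$. Hence
$$\nu_0=\gamma\wedge P^*\wedge Q^*,\qquad\text{where }\gamma:=\nu(\cdot,P,Q).$$
We may assume $\gamma\ne0$. Then $\ker\gamma=\fc+\fh$ is a hyperplane contained in $\fn$. So $\ker\gamma=\fn$ and $d\gamma=0$. We have $Z\ne0$, since otherwise $\langle T,P,Q\rangle$ would be a transitive subalgebra.

Choose $\zeta\in\K^*$ with $\zeta(\fc)=0$ and $\zeta(Z)=1$. The nilpotent algebra $\mathfrak r\cap\fn$ has dimension at most 2, so it is Abelian. Thus $d\zeta=-P^*\wedge Q^*$ on $\fn$. It follows that $\nu_0=d(\gamma\wedge\zeta)$, which is the desired contradiction.

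\case{Case 2. Suppose that every $\ad T$ has real eigenvalues.}
We first show that the developing map $\tilde M\to G/H$ is a diffeomorphism. Since $\fh\subset\fn$ and $\K/\fn$ is Abelian, there is a chain
$$\fh=\fh_0\subset\fh_1\subset\fh_2\subset\fh_3=\K$$
in which each term is an ideal of codimension 1 in the next. Let $H_i$ be the corresponding closed subgroups. The distribution $\mathcal D_i:=\omega^{-1}(\fh_i)$ is the pull-back of the foliation of $G/H$ by the sets $gH_i/H$. We prove by induction that each leaf $F$ of $\mathcal D_i$ in $\tilde M$ develops bijectively onto such a set. This is clear for $i=0$.

Let $u:F\to H_i/H_{i-1}\cong\R$ be the function induced by the developing map. Its differential is the restriction of $\alpha\circ\omega$, where $\alpha\in\K^*$ satisfies $\fh_i\cap\ker\alpha=\fh_{i-1}$. Choose a vector field $X$ on $M$ tangent to $\mathcal D_i$ with $\alpha(\omega(X))=1$. It is complete, so its flow identifies $F$ with $u^{-1}(0)\times\R$. Hence $u$ is onto, and its level sets are connected and are leaves of $\mathcal D_{i-1}$. The inductive hypothesis, applied to each level set, proves the claim.

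Consequently $M=\Gamma\backslash G/H$ for a discrete subgroup $\Gamma$ that acts properly and freely. We now use a theorem of Saito \cite{Sa57} (see also \cite{Wi02}): in a simply connected solvable group whose adjoint representation has only real eigenvalues, every discrete subgroup is cocompact in a closed connected subgroup. Let $L$ be such a subgroup for $\Gamma$. Then $L$ acts properly on $G/H$. It acts freely, since $G$ has no non-trivial compact subgroup. The closed aspherical manifolds $\Gamma\backslash L$ and $M$ have the same fundamental group, so $\dim L=3$. Thus $\M$ is of Type~$\tG$. This contradiction completes the proof.\qed

\subsection{Connections with torsion}
We conclude by showing that Theorem~\ref{T1.6} does not extend to arbitrary connections.

\begin{example}\label{Ex5.1}
Let $v=(y,z)$ and let
$$\nabla=D+dx^2\otimes(y\py+4z\pz)+(dx\wedge dy)\otimes\pz .$$
Then $\K$ contains $\px$, $\Delta=v\cdot\partial_v$, and the planes
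$$\fb_1=\langle\cos x\,\py,\ \sin x\,\py\rangle,\qquad\fb_2=\langle\cos2x\,\pz,\ \sin2x\,\pz\rangle.$$
The Ricci tensor of $\nabla^s$ is $5dx^2$, so the isotropy algebra annihilates $dx$. On $\ker dx$ it commutes with the endomorphism $\operatorname{diag}(1,4)$ given by the curvature of $\nabla^s$, and with the endomorphism $dy\otimes\pz$ given by the torsion. So it acts there by scalars, and $\K=\langle\px,\Delta\rangle\ltimes(\fb_1\oplus\fb_2)$.

A transitive subalgebra of dimension 3 would contain an element $\px+c\Delta+\xi$ with $\xi\in\fb_1\oplus\fb_2$. It would meet $\fb_1\oplus\fb_2$ in a non-zero subspace invariant under this element, and hence in $\fb_1$ or $\fb_2$. It would then have rank 2. Thus $\nabla$ is not of Type~$\tG$. However, $\nabla$ descends to the quotient of $\{v\ne0\}$ by $x\mapsto x+1$ and $v\mapsto2v$, which is a 3-torus.
\end{example}

\end{document}
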